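# Maximal genuine multipartite entanglement of fermionic systems in accelerated frames

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how much genuine multipartite entanglement $N$ accelerated observers can share in a fermionic field, optimized over all initial states. We work in the single-mode approximation and use the genuine multipartite concurrence. First we compute it exactly for W states, Dicke states and all other states of definite energy. Next we show that for large, possibly unequal, accelerations its maximum is $2\sqrt{N-1}/\sum_j\sec^2 r_j$. This value is attained only by a weighted W state of one hole. For equal accelerations we give a closed formula for the maximum. It is exact on an explicit sequence of intervals, and for all large $N$ whenever $\sin^2 r\notin[1/4,1/3)$. Everywhere else its relative error tends to zero uniformly as $N$ grows. The maximum decays as $N^{-1/2}$ at every nonzero acceleration, whereas the usual W state decays exponentially in $N$. Among states obeying parity superselection, Dicke states are exactly optimal for large $N$, apart from a discrete set of accelerations.

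## I. Introduction

Entanglement shared by many parties is a resource for quantum communication, and its amount depends on the motion of the observers. An accelerated observer has access to only one Rindler wedge and sees the field through thermal noise. It is therefore natural to ask which state the parties should share in order to keep the most entanglement.

For a fermionic mode of frequency $\omega_j$, seen by an observer with acceleration $a_j$, the single-mode approximation relates the Minkowski and Rindler descriptions by [1]

$$|0\rangle_M=\cos r_j\,|0\rangle_{\rm I}|0\rangle_{\rm II}+\sin r_j\,|1\rangle_{\rm I}|1\rangle_{\rm II},\qquad |1\rangle_M=|1\rangle_{\rm I}|0\rangle_{\rm II}. \tag{1}$$

Here $\tan^2r_j=e^{-2\pi\omega_jc/a_j}$, and $r_j=\pi/4$ corresponds to infinite acceleration. We write $\eta_j=\cos^2r_j$ and $t_j=\tan^2r_j$, so that $\eta_j^{-1}=1+t_j$. Tracing out region II gives an amplitude damping channel that fills empty modes.

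Wang and Jing [2] studied the tripartite GHZ state with one or two accelerated observers, and Torres-Arenas et al. [3] did the same for the W state. Shi, Zhong and Zheng [4] accelerated all three observers. They found that the one-tangles and the $\pi$-tangle of both states remain positive. These quantities do not certify genuine multipartite entanglement of a mixed state. The genuine multipartite concurrence of Ma et al. [5] does, and Hashemi Rafsanjani et al. [6] evaluated it for X-shaped density matrices. Their formula covers GHZ-type states, which have since been treated in accelerated frames and near black holes [7,8].

Damped W and Dicke states are not X-shaped. Wu et al. studied the W state with one party near a horizon [9]. More recently they argued, in a detector model, that a four-qubit Dicke state is more robust than the GHZ and W states [10]. Xie, Younis and Eberly [11] found numerically that the genuine entanglement of three-qubit W-type states decays exponentially under amplitude damping. All these works compare particular states. Optimization over all inputs has been carried out for two qubits [12], but to our knowledge not for genuine $N$-partite entanglement. That is the problem we address.

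Section II introduces the measure and two general estimates. Section III evaluates the measure for states of definite energy. Sections IV and V contain the main results, the optimum for large accelerations and for any common acceleration. Section VI imposes parity superselection, and Section VII concludes.

## II. Entanglement measurement of $N$-partite states

Let $N\ge3$ and $[N]=\{1,\dots,N\}$. We label a basis vector $|x\rangle$ by the set $x\subseteq[N]$ of its *empty* modes, which we call holes. By Eq. (1), the state accessible in region I is $\Lambda(\rho)=\sum_{J\subseteq[N]}K_J\rho K_J^\dagger$, where

$$K_J|x\rangle=\prod_{j\in J}\sin r_j\prod_{j\in x\setminus J}\cos r_j\;|x\setminus J\rangle\quad\text{if }J\subseteq x, \tag{2}$$

and $K_J|x\rangle=0$ otherwise. We put $K=K_\emptyset$ and write $\Lambda(\psi)$ for a pure input.

Take a vector $\phi=\sum_x\phi_x|x\rangle$, not necessarily normalized, and a cut $S|S^c$ with reduced operator $\rho_S$. The concurrence across the cut is given by

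$$C_S(\phi)^2=2\left(\|\phi\|^4-\operatorname{tr}\rho_S^2\right)=4\sum\left|\phi_{u\cup v}\,\phi_{u'\cup v'}-\phi_{u\cup v'}\,\phi_{u'\cup v}\right|^2 . \tag{3}$$

The sum runs over the $2\times2$ minors of the coefficient matrix, with rows $u\ne u'$ contained in $S$ and columns $v\neq v'$ contained in $S^c$. The genuine multipartite concurrence [5] is

$$C(\phi)=\min_SC_S(\phi),\qquad C(\rho)=\min\Big\{\sum_iC(\phi_i):\rho=\sum_i|\phi_i\rangle\langle\phi_i|\Big\}.$$

It is convex, and it vanishes exactly on biseparable states. Our object of study is

$$M_N=\max_\rho\,C(\Lambda(\rho)).$$

By convexity, pure inputs suffice for upper bounds.

We need two facts about a unit vector $\phi$. If $p_j$ is the probability of a hole at site $j$, then

$$C_j(\phi)=2\sqrt{\det\rho_j}\le2\sqrt{p_j(1-p_j)}. \tag{4}$$

If $\mu\le1/2$ and every eigenvalue of $\rho_S$ is at most $1-\mu$, then

$$C_S(\phi)\ge2\sqrt{\mu(1-\mu)}. \tag{5}$$

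To see this, let $\lambda$ be the largest eigenvalue. Then $\operatorname{tr}\rho_S^2\le1/2$ if $\lambda\le1/2$, and $\operatorname{tr}\rho_S^2\le\lambda^2+(1-\lambda)^2$ otherwise.

For a pure input define $F(\psi)=\min_jC_j(K\psi)$. Part (a) of the next lemma is the familiar quantum-jump bound on a convex roof [13,14].

**Lemma 1.**

(a) $C(\Lambda(\psi))\le C(K\psi)\le F(\psi)$.

(b) If $\eta_j=\theta\eta_j'$ for all $j$, with $0<\theta\le1$, then $F_\eta(\psi)\le\theta F_{\eta'}(\psi)$.

(c) Suppose that $C(\alpha K\psi+\chi)\ge|\alpha|^2\gamma$ for all $\alpha\in\mathbb C$ and all $\chi\in\operatorname{span}\{K_J\psi:J\ne\emptyset\}$. Then $C(\Lambda(\psi))\ge\gamma$.

*Proof.* (a) Use the decomposition $\{K_J\psi\}$. If $j\in J$, mode $j$ of $K_J\psi$ is filled with certainty, so $C(K_J\psi)=0$.

(b) The rescaling multiplies each minor in Eq. (3) by $\theta^{(|u|+|u'|+|v|+|v'|)/2}$. The exponent is at least 1, because $u\neq u'$ and $v\ne v'$.

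(c) After padding with zero vectors, any decomposition of $\Lambda(\psi)$ has the form $\phi_i=\sum_JV_{iJ}K_J\psi$ with $V$ unitary [15]. Hence $\sum_iC(\phi_i)\ge\gamma\sum_i|V_{i\emptyset}|^2=\gamma$. ∎

**Lemma 2.** Let all $\eta_j=\eta$. Let $\ell$ be an affine function with $\ell(0),\ell(N)>0$, and suppose that $\ell(|x|)\le\eta^{-|x|}$ whenever $\psi_x\ne0$. Then

$$F(\psi)\le[\ell(0)\ell(N)]^{-1/2}.$$

*Proof.* Write $K\psi=\sqrt P\,\phi$ with $\|\phi\|=1$, and let $\mu=\sum_jp_j/N$ be the mean hole probability of $\phi$. By Eq. (4) and concavity, $F(\psi)\le2P\sqrt{\mu(1-\mu)}$. Since $\|\psi\|=1$,

$$P^{-1}=\sum_x|\phi_x|^2\eta^{-|x|}\ge\ell(N\mu)=(1-\mu)\ell(0)+\mu\ell(N)\ge2\sqrt{\mu(1-\mu)\ell(0)\ell(N)}.\qquad∎$$

## III. Entanglement of W and Dicke states when all observers are accelerated

Factorization laws for concurrence are known for one-sided channels [16,17] and for special states under several channels [18]. The following law holds for the genuine multipartite concurrence with any number of accelerated observers.

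We say that $\psi$ has *definite energy* if there are weights $w_j>0$ such that $w(x)=\sum_{j\in x}w_j$ is constant on the support of $\psi$. Every state of fixed particle number is an example.

**Theorem 1.** If $\psi$ has definite energy, then $C(\Lambda(\psi))=C(K\psi)$ for arbitrary accelerations. In particular, if $\psi$ has exactly $k$ holes and all $r_j=r$, then $C(\Lambda(\psi))=\cos^{2k}r\;C(\psi)$.

*Proof.* Let $w(x)=E$ on the support of $\psi$, and let $\phi=\alpha K\psi+\chi$ as in Lemma 1(c). The vector $\chi$ is supported on sets with $w(x)<E$.

Assign to each minor in Eq. (3) the degree $w(u)+w(u')+w(v)+w(v')$. Minors of $K\psi$ vanish unless their degree is $2E$. In a minor of $\phi$ of degree $2E$, a product $\phi_x\phi_{x'}$ is nonzero only if $w(x)=w(x')=E$. Such a minor is therefore $\alpha^2$ times the corresponding minor of $K\psi$.

It follows that $C_S(\phi)\ge|\alpha|^2C_S(K\psi)$ for every cut. Parts (a) and (c) of Lemma 1 finish the proof. ∎

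*The W state.* For the usual one-particle state $|W_N\rangle=N^{-1/2}\sum_j|[N]\setminus\{j\}\rangle$, the vector $KW_N$ has Schmidt rank two across every cut. Theorem 1 gives

$$C(\Lambda(W_N))=\frac2N\Big(\prod_i\eta_i\Big)\min_j\Big(\eta_j^{-1}\sum_{i\ne j}\eta_i^{-1}\Big)^{1/2}. \tag{6}$$

For the state studied in Ref. [4] this equals $\frac{2\sqrt2}3\cos^4r$, so that state is genuinely entangled at every acceleration.

*Dicke states.* Let $D_k$ be the uniform superposition of all $|x\rangle$ with $|x|=k$. The eigenvalues of $\rho_S$ are $\binom{|S|}{l}\binom{N-|S|}{k-l}/\binom Nk$. Bergmann and Gühne [19, Lemma 10] proved that

$$\binom{m}{l}\binom{N-m}{k-l}\le\binom{N-1}k\qquad\text{for }k<N/2,\ 1\le m\le N-1.$$

The eigenvalues are therefore at most $1-k/N$. For equal accelerations, Eqs. (4) and (5) give

$$C(\Lambda(D_k))=\frac{2\eta^k\sqrt{k(N-k)}}N\qquad(k<N/2). \tag{7}$$

*Block states.* Partition $[N]$ into $n\ge2$ blocks $B_i$, and set

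$$\kappa_i=\prod_{j\in B_i}\eta_j^{-1},\qquad Z=\sum_i\kappa_i,\qquad\psi_B=\sum_i\sqrt{\kappa_i/Z}\,|B_i\rangle .$$

This state has definite energy, with $w_j=1/|B_i|$ for $j\in B_i$, and $K\psi_B=Z^{-1/2}\sum_i|B_i\rangle$.

Across a cut, the blocks inside $S$ form one Schmidt term, the blocks inside $S^c$ form another, and each split block forms its own. The normalized eigenvalues are thus at most $1-1/n$. Equations (4) and (5) give

$$C(\Lambda(\psi_B))=2\sqrt{n-1}/Z. \tag{8}$$

*The GHZ state.* For comparison, the X-state formula [6] gives

$$C(\Lambda({\rm GHZ}_N))=\cos^Nr\,\max\{0,\,1-(2^{N-1}-1)\sin^Nr\}.$$

For $N=3$ the state is biseparable once $\sin^3r\ge1/3$, that is, from $r\approx0.766<\pi/4$ onward. The positive $\pi$-tangle found in Ref. [4] does not indicate genuine entanglement in this range.

## IV. The optimal state when the accelerations are large

We now allow every initial state, pure or mixed. The accelerations may all be different.

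**Theorem 2.** Suppose that $\tan^2r_j\ge1/2$ for all $j$, and put $Z=\sum_j\sec^2r_j$. Then

$$M_N=\frac{2\sqrt{N-1}}{Z}. \tag{9}$$

The maximum is attained exactly by the one-hole states $Z^{-1/2}\sum_je^{i\vartheta_j}\sec r_j\,|\{j\}\rangle$.

*Proof.* Up to local phases these are the block states with $n=N$, so they attain the value (9) by Eq. (8).

For the upper bound put $\beta=Z/(2N-2)$. We first treat any parameters satisfying

$$t_j>0,\qquad\beta\le1,\qquad t_it_j>1-\beta\quad(i\ne j). \tag{10}$$

Let $g_j=1+t_j-\beta>0$, so that $\sum_jg_j=(N-2)\beta$. For every set $x$,

$$\prod_{j\in x}(1+t_j)\ge\beta+\sum_{j\in x}g_j. \tag{11}$$

For $x=\emptyset$ this says $\beta\le1$, and for $|x|=1$ it is an equality. For $|x|\ge2$ the right side equals $1+\sum_{j\in x}t_j+(|x|-1)(1-\beta)$. The product contains at least $|x|-1$ terms $t_it_j$, so the inequality is strict.

Write $K\psi=\sqrt P\,\phi$ with $\|\phi\|=1$, and let $\mu=\sum_jg_jp_j/\sum_jg_j$ be the weighted mean hole probability of $\phi$. Equation (4) and concavity give $F(\psi)\le2P\sqrt{\mu(1-\mu)}$. Averaging Eq. (11) with the weights $|\phi_x|^2$ gives

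$$P^{-1}\ge\beta\,[(1-\mu)+(N-1)\mu]\ge2\beta\sqrt{(N-1)\mu(1-\mu)}.$$

Hence $F(\psi)\le1/(\beta\sqrt{N-1})=2\sqrt{N-1}/Z$.

Equality requires that $\mu=1/N$, that all $p_j$ equal $\mu$, and that $\phi$ be supported on $|x|\le1$. Then $|\phi_{\{j\}}|^2=1/N$ for every $j$, and $\psi$ has the stated form.

Now assume $1/2\le t_j\le1$. Then $3/4<\beta\le3/2$, and $\beta<1+t_j$ because $\beta=3/2$ forces all $t_j=1$. If $\beta\le1$, condition (10) holds.

If $\beta>1$, put $\eta_j'=\beta\eta_j<1$. The primed parameters have $Z'=Z/\beta$ and $\beta'=1$, so they satisfy (10). Lemma 1(b) gives

$$F_\eta\le F_{\eta'}/\beta\le2\sqrt{N-1}/Z,$$

and equality forces the same form of $\psi$.

Finally, if a mixed input is optimal, convexity makes every unit vector in its range optimal. A range of dimension at least two contains a unit vector with $\psi_{\{1\}}=0$, which is not optimal. ∎

At infinite acceleration, $M_N=\sqrt{N-1}/N$. By Eq. (6), this exceeds the value for the usual W state by the factor $2^{N-2}$. For three observers, the GHZ state, the W state and the optimal state give $0$, $\sqrt2/6$ and $\sqrt2/3$, respectively.

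## V. The optimal state when all observers have the same acceleration

Let all $r_j=r\in(0,\pi/4]$, and write $\eta=\cos^2r$, $s=\sin^2r$ and $t=\tan^2r$. Define

$$\delta_y=\frac{d}{dy}\ln\sqrt{y(N-y)}=\frac{N-2y}{2y(N-y)},$$

which is strictly decreasing on $0<y<N$. Let $k$ be the largest integer with $1\le k<N/2$ and $\delta_k\ge s$. If there is none, let $k=1$. Put

$$U_N=\begin{cases}\dfrac{2\eta^k\sqrt{k(N-k)}}N,&\delta_k\le t,\\[3mm]\dfrac{\eta^k}{\sqrt{(1-kt)\,\big(1+(N-k)t\big)}},&\delta_k>t.\end{cases} \tag{12}$$

**Theorem 3.** For all $N\ge3$ and all $r$, we have $M_N\le U_N$. Moreover:

(a) If $\delta_k\le t$, then $M_N=U_N$, and the Dicke state $D_k$ is optimal.

(b) If $\delta_k>t$, $k\ge2$ and $N\ge20k^2$, then $M_N=U_N$.

(c) If $\delta_k>t$ and $k=1$, then $M_N^2\ge\big(1-\frac1{4(N-2)^2}\big)U_N^2$.

(d) If $\delta_k>t$, then $M_N^2\ge\big(1-\frac1{4k^2}\big)U_N^2$.

*Proof of the upper bound and of (a).* The chords of the convex function $\eta^{-y}$ over $[k-1,k]$ and $[k,k+1]$ have slopes $s\eta^{-k}$ and $t\eta^{-k}$. So for $s\le\sigma\le t$ the line

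$$\ell_\sigma(y)=\eta^{-k}[1+\sigma(y-k)]$$

lies on or below $\eta^{-y}$ at every integer. There are three cases.

- If $s\le\delta_k\le t$, take $\sigma=\delta_k$. Then $\ell_\sigma(0)=\eta^{-k}N/(2N-2k)$ and $\ell_\sigma(N)=\eta^{-k}N/(2k)$. Lemma 2 gives $F\le U_N$.
- If $\delta_k>t$, take $\sigma=t$. We have $kt<k\delta_k<1/2$, so Lemma 2 applies and gives $F\le U_N$.
- If $s>\delta_1$, the first case applies at $\eta'=1-\delta_1>\eta$. Lemma 1(b) then gives $F\le2\eta\sqrt{N-1}/N=U_N$.

Lemma 1(a) yields $M_N\le U_N$, and Eq. (7) yields (a).

*Proof of (c) and (d).* From now on $\delta_k>t$. Write $\ell=\ell_t$, which agrees with $\eta^{-y}$ at $y=k$ and $y=k+1$. Set

$$G(y)=\frac{2\sqrt{y(N-y)}}{N\ell(y)},\qquad y_*=\frac{N\ell(0)}{\ell(0)+\ell(N)}.$$

Using $N\ell(y)=(N-y)\ell(0)+y\ell(N)$, we find

$$1-\frac{G(y)^2}{U_N^2}=\left[\frac{N(y-y_*)}{y(N-y_*)+y_*(N-y)}\right]^2. \tag{13}$$

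Thus $G$ increases up to $y_*$, where it equals $U_N$, and decreases afterward. The derivative $(\ln G)'=\delta_y-\ell'/\ell$ equals $\delta_k-t>0$ at $k$ and $\delta_{k+1}-s<0$ at $k+1$. Hence $k<y_*<k+1$. Also $y_*<N/2$, since $\delta_{y_*}=\ell'/\ell>0$.

For (d), let $m$ be an integer nearest to $y_*$, so that $m\in\{k,k+1\}$ and $m\le N/2$. The value $G(m)$ is attained by $D_m$ if $m<N/2$, and by a block state with two equal blocks if $m=N/2$. At $y=m$ the denominator in Eq. (13) is $Nm+y_*(N-2m)\ge Nk$. This proves (d).

For (c), let $n$ be an integer nearest to $n_*=N/y_*\in(N/2,N)$. Take the block state with $N-n$ pairs and $2n-N$ single sites. It has $Z=n\,\ell(N/n)$, so by Eq. (8) it attains $G(N/n)$. The right side of Eq. (13) becomes

$$\left(\frac{n-n_*}{n+n_*-2}\right)^2\le\frac1{4(N-2)^2}.$$

*Proof of (b).* We construct a state that attains $G(y_*)$. Identify the sites with $\mathbb Z_N$, and let $\mathcal F$ consist of the $2N$ sets

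$$X_i=\{i,i+1,\dots,i+k-1\},\qquad Y_i=\{i,i+2,\dots,i+2k\}.$$

Every $X_i$ contains two adjacent sites and no $Y_i$ does. So no member of $\mathcal F$ contains another. With $\lambda=y_*-k$, put

$$\phi^*=\sum_{i}\Big(\sqrt{\tfrac{1-\lambda}N}\,|X_i\rangle+\sqrt{\tfrac\lambda N}\,|Y_i\rangle\Big),\qquad\psi=\frac{K^{-1}\phi^*}{\sqrt{\ell(y_*)}}. \tag{14}$$

Both are unit vectors. In $\phi^*$, every site has hole probability $\mu=y_*/N<(k+1)/N$.

Let $\phi=\alpha\phi^*+\chi$, where $\chi$ is supported on proper subsets of members of $\mathcal F$. By Lemma 1(c), it suffices to prove

$$C_S(\phi)^2\ge4|\alpha|^4\mu(1-\mu)\qquad\text{for all cuts with }|S|\le N/2. \tag{15}$$

Note that $\phi_x=\alpha\phi_x^*$ for $x\in\mathcal F$, and that $\phi_z=0$ if $z$ lies in no member of $\mathcal F$.

Call a pair $x,x'\in\mathcal F$ *good* if, in one of its two orders, the set $z=(x\cap S)\cup(x'\setminus S)$ lies in no member of $\mathcal F$. The rows $x\cap S$, $x'\cap S$ and the columns $x\setminus S$, $x'\setminus S$ then define a minor equal to $\alpha^2\phi^*_x\phi^*_{x'}$. Different unordered good pairs give different minors, because the other diagonal of the minor involves $z\notin\mathcal F$. By Eq. (3),

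$$C_S(\phi)^2\ge4|\alpha|^4Q,\qquad Q=\sum_{\{x,x'\}\ {\rm good}}|\phi^*_x|^2|\phi^*_{x'}|^2 .$$

If $S=\{j\}$, every pair with $j\in x$ and $j\notin x'$ is good. Hence $Q\ge\mu(1-\mu)$.

Now let $2\le|S|\le N/2$. Draw $x$ and $x'$ independently from the distribution $|\phi^*_x|^2$. Their starting indices $i$ are uniform on $\mathbb Z_N$. Call $x$ and $x'$ *far* if these indices have cyclic distance greater than $4k$. Given $x$, this fails with probability $\varepsilon=(8k+1)/N$.

Members of $\mathcal F$ have diameter at most $2k$, so none of them meets both sets of a far pair. A far pair is therefore good whenever $x$ meets $S$ and $x'$ meets $S^c$.

Let $h$ be the probability that $x$ meets $S$. Two distinct sites together meet at least $k+1$ of the sets $X_i$ and at least $k+2$ of the sets $Y_i$. Hence $h\ge\mu+1/N$.

Suppose first that $h\le(1-\varepsilon)/2$. Count the far pairs in which $x$ meets $S$ and $x'$ does not; each unordered pair occurs at most once. Since $h(1-h-\varepsilon)$ increases in this range,

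$$Q\ge h(1-h-\varepsilon)\ge\Big(\mu+\frac1N\Big)\Big(1-\mu-\frac1N-\varepsilon\Big)\ge\mu(1-\mu)+\frac{N-(8k^2+19k+5)}{N^2}.$$

The last term is nonnegative for $k\ge2$ and $N\ge20k^2$.

Suppose instead that $h>(1-\varepsilon)/2$. The set $x'$ meets $S^c$ with probability at least $|S^c|/N\ge1/2$. Each unordered pair is now counted at most twice, and $\varepsilon\le17/80$. Therefore

$$Q\ge\frac h2\Big(\frac12-\varepsilon\Big)>\frac{(1-\varepsilon)(1-2\varepsilon)}8>\frac1{20}>\frac3{80}\ge\mu .$$

This proves Eq. (15), and hence (b). ∎

Part (a) shows that one hole is optimal whenever $\tan^2r\ge(N-2)/(2N-2)$. For three observers,

$$M_3=\tfrac{2\sqrt2}3\cos^2r\qquad\text{whenever }\tan r\ge\tfrac12 .$$

At smaller accelerations, the Dicke state with $k$ holes is optimal throughout the interval $\sin^2r\le\delta_k\le\tan^2r$. Between these intervals, under the conditions of (b), the state (14) strictly beats every state of fixed particle number.

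**Corollary.**

(i) For $N\ge5$ and every $r$, $\sqrt{1-5/N}\;U_N\le M_N\le U_N$.

(ii) If $\sin^2r\notin[1/4,1/3)$, then $M_N=U_N$ for all large $N$.

(iii) Fix $r>0$. Let $k$ be the largest positive integer with $2k\sin^2r<1$, taking $k=1$ if $r=\pi/4$. Then

$$\lim_{N\to\infty}\sqrt N\,M_N=\begin{cases}2\sqrt k\,\cos^{2k}r,&2k\tan^2r\ge1,\\[2mm]\dfrac{\cos^{2k}r}{\tan r\,\sqrt{1-k\tan^2r}},&2k\tan^2r<1.\end{cases}$$

*Proof.* For (i), if none of (a)–(c) applies, then $N<20k^2$ and (d) gives the bound. For (ii) and (iii), note that $\delta_k$ increases to $1/(2k)$ as $N\to\infty$. The index in Eq. (12) is therefore eventually the one defined in (iii). Case (c) occurs for arbitrarily large $N$ only if $s\ge1/4$ and $t<1/2$. The limit follows from Eq. (12) and (i). ∎

The same values hold for a measure built from the one-tangles of Ref. [4]. For a pure state, the negativity $\mathcal N_S=\|\rho^{T_S}\|_1-1$ is at least $C_S$, with equality when $S$ is a single site. The convex roof of $\min_S\mathcal N_S$, evaluated on $\Lambda(\psi)$, therefore lies between $C(\Lambda(\psi))$ and $F(\psi)$. All our upper bounds on $M_N$ were proved for $F$, so Theorems 2 and 3 hold for this measure too.

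## VI. The optimal state of definite parity

Refs. [2–4] treat the fermionic modes as qubits. For physical fermions, parity superselection forbids superpositions of even and odd particle numbers [20]. This excludes the three-qubit GHZ state and the state (14).

Let $M_N^{\rm par}$ be the maximum over inputs that commute with parity. In Theorem 2 and Theorem 3(a) it equals $M_N$, because the optimal states there have definite parity. The restriction also widens the intervals on which Dicke states are optimal.

**Theorem 4.** Let all $r_j=r$, and let $1\le k<N/2$ be any integer with

$$1-2\delta_k\le\cos^4r\le\frac1{1+2\delta_k}. \tag{16}$$

Then $M_N^{\rm par}=2\cos^{2k}r\,\sqrt{k(N-k)}/N$, and $D_k$ is optimal. In particular, this holds for all large $N$ whenever

$$\frac{k-1}k<\cos^4r<\frac k{k+1}.$$

*Proof.* Equation (7) gives the lower bound. For the upper bound, convexity lets us take $\psi$ pure and of definite parity. Put $z=\eta^2$ and $k'=N-k$.

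Suppose first that the hole numbers in $\psi$ have the parity of $k$. The chords of $\eta^{-y}$ over $[k-2,k]$ and $[k,k+2]$ have slopes $\eta^{-k}(1-z)/2$ and $\eta^{-k}(z^{-1}-1)/2$. By Eq. (16), the slope of $\ell_{\delta_k}$ lies between them. Lemma 2 therefore applies to $\ell_{\delta_k}$ and gives the claimed bound.

For the opposite parity, let $\ell$ be the line that agrees with $\eta^{-y}$ at $k-1$ and $k+1$. It lies on or below $\eta^{-y}$ at every integer except $k$. Its end values are $\ell(0)=A/(2\eta^{k+1})$ and $\ell(N)=A'/(2\eta^{k+1})$, where

$$A=(k+1)z-(k-1),\qquad A'=(k'+1)-(k'-1)z>0 .$$

Expanding both sides verifies the identity

$$kk'AA'-N^2z=\big[k(k'-1)z-(k-1)k'\big]\,\big[k(k'+1)-(k+1)k'z\big]. \tag{17}$$

Since $2\delta_k=(k'-k)/(kk')$, Eq. (16) implies

$$z\ge1-\frac{k'-k}{k(k'-1)}=\frac{(k-1)k'}{k(k'-1)},\qquad z\le1-\frac{k'-k}{(k+1)k'}=\frac{k(k'+1)}{(k+1)k'} .$$

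Both factors in Eq. (17) are thus nonnegative. It follows that $\ell(0)>0$ and $\ell(0)\ell(N)\ge N^2/(4kk'\eta^{2k})$. Lemma 2 again gives the claimed bound.

The last statement follows from $2\delta_k\to1/k$. ∎

For inputs of definite parity, one may also keep the anticommutation signs that the qubit description omits. They change only the signs of matrix elements in Eq. (2) and of entries of the coefficient matrices. The proofs of Lemmas 1 and 2 and of Theorem 1 do not depend on these signs. The reduced states of $D_k$ remain block diagonal in the hole number, with the same block traces, so Eq. (5) still applies. Theorems 2, 3(a) and 4 are therefore unchanged for such inputs.

## VII. Conclusion

We have optimized the genuine multipartite entanglement of $N$ accelerated fermionic observers over all initial states. For states of definite energy, the genuine multipartite concurrence is given exactly by the single vector $K\psi$. At large accelerations, equal or not, the optimum is $2\sqrt{N-1}/\sum_j\sec^2r_j$, and only a weighted W state of one hole attains it.

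For equal accelerations, the optimum is governed by Eq. (12) and decays as $N^{-1/2}$ with an explicit constant. As the acceleration decreases, the optimal number of holes grows. Dicke states are optimal on a sequence of intervals, and for large $N$ superpositions of two neighbouring hole numbers do better in between. Under parity superselection, the Dicke intervals cover all but a discrete set of accelerations as $N\to\infty$.

Some cases remain open. Where only parts (c) and (d) of Theorem 3 apply, we have two-sided bounds rather than the exact value; this includes three observers with $\tan r<1/2$. For unequal accelerations we have found the optimum only when all $\tan^2r_j\ge1/2$. All results assume the single-mode approximation, and it would be interesting to extend them to general Unruh modes [21].
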